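\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{The growth of meromorphic solutions of algebraic differential equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayman asked whether there is any limit to the growth of a meromorphic solution $w$ of an algebraic differential equation. The conjectured bound in order $n$ is $T(r,w)\le\exp_{n-1}(r^c)$. We prove this bound, for every $n$, for all entire solutions that can be obtained by successively solving first-order equations, solving linear equations of any order and substituting into abelian functions. The intermediate functions may be branched. We also show that a single function bounds the growth of all meromorphic functions obtained in this way. For an arbitrary equation of any order, we show that the growth of the meromorphic solutions is limited unless they accumulate at a solution with a natural boundary. Finally, we show that every positive number, rational or not, is the order of an entire solution of a third-order equation.
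\end{abstract}

\section{Introduction}
An algebraic differential equation appears to restrict severely the growth of its meromorphic solutions. For equations of order greater than one this has mostly been verified for particular families, often by finding all the meromorphic solutions explicitly. Our aim is to obtain bounds that hold in every order and that need no knowledge of the solutions' local series or of their resonances.

We consider solutions, meromorphic in the plane, of
\begin{equation}
\label{ade}
\Omega(z,w,w',\ldots,w^{(n)})=0,
\end{equation}
where $\Omega$ is a non-zero polynomial and $n\ge1$. We use the usual notation of Nevanlinna theory \cite{laine}, with $N(r,a)$ for the integrated counting function of the $a$-points of $w$. We write $\exp_k$ for the $k$th iterate of the exponential function. Hayman \cite{hayman} asked whether there is any limitation on the growth of $T(r,w)$. He also stated the conjecture that, for some constant $c$ and all large $r$,
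\begin{equation}
\label{conj}
T(r,w)\le\exp_{n-1}(r^c).
\end{equation}
Bounds of this kind go back to Borel \cite{borel}, and the case $n=2$ was proposed by Bank \cite{bank}.

By a {\em tower} we mean a sequence of differential fields $\C(z)=L_0\subset L_1\subset\cdots\subset L_s$ of meromorphic functions on some small disc, in which each $L_{j+1}$ is obtained from $L_j$ by one of the following steps.
\begin{enumerate}
\item[(A)] Adjoin a function algebraic over $L_j$.
\item[(B)] Adjoin the components of a solution of a linear system $y'=\mathcal Ay$ of any size, where $\mathcal A$ has entries in $L_j$.
\item[(C)] Adjoin $y$ and $y'$, where $P(y,y')=0$ for some non-zero polynomial $P$ over $L_j$.
\item[(D)] Adjoin the functions $\theta_i(u)/\theta_0(u)$. Here $\theta_0,\ldots,\theta_k$ are theta functions on $\C^g$ that embed an abelian variety in projective space, $u=(u_1,\ldots,u_g)$ satisfies $u_i'\in L_j$, and $\theta_0(u)\not\equiv0$.
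\end{enumerate}
The {\em height} of the tower is the number of steps that are not of type (A). We call a function {\em solvable} if it belongs to some tower. Steps (A), (B) and (D) generate the classical functions of Painlev\'e and Umemura \cite{umemura}, and step (C) adds all Pfaffian chains. Nothing is assumed about the global behaviour of the functions in a tower. In general they are infinitely branched and have essential singularities.

Our first theorem gives the conjectured bound for a solvable function as soon as it holds for the counting function of one value.

\begin{theorem}
\label{thm1}
Let $w$ be a non-constant meromorphic solution of Eq.~\eqref{ade} that is solvable, and let $a\in\C\cup\{\infty\}$. Then there is a constant $c$ such that, for all large $r$,
$$
T(r,w)\le 7N(60r,a)+\exp_{n-1}(r^c).
$$
\end{theorem}

Here $n$ is the order of the equation, whatever the height of the tower in which $w$ is given. Since $\log M(r,w)\le 3T(2r,w)$ for entire $w$, we obtain the following.

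\begin{corollary}
\label{cor1}
Every solvable entire solution of Eq.~\eqref{ade} satisfies \eqref{conj}, and $M(r,w)\le\exp_n(r^c)$ for some $c$ and all large $r$.
\end{corollary}

The functions $\exp_n(z^k)$ show that this is best possible for every $n$.

The second theorem concerns Hayman's question itself, and makes no assumption on the distribution of values. We say that a family of meromorphic functions has {\em limited growth} if there is one function $\varphi$ such that $T(r,w)=O(\varphi(r))$ as $r\to\infty$ for every $w$ in the family. We say that a local solution has a {\em natural boundary} if its complete meromorphic continuation is a single-valued function on a domain whose complement contains a non-degenerate continuum.

\begin{theorem}
\label{thm2}
\begin{enumerate}
\item The family of all solvable meromorphic functions has limited growth.
\item For an arbitrary equation \eqref{ade}, at least one of the following holds.
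\begin{enumerate}
\item Its meromorphic solutions have limited growth.
\item It has a solution with a natural boundary which, on some disc, is a uniform limit of solutions meromorphic in the plane.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus Hayman's question has a positive answer for every equation, of any order, whose solutions have no natural boundaries. Movable branch points and isolated essential singularities are allowed.

The order of a transcendental entire solution of Eq.~\eqref{ade} is rational when the equation is linear or of first order (see \cite{laine,hayman}). Our last result shows that there is no such restriction in order three.

\begin{theorem}
\label{thm3}
For every real $\rho>0$ there is a solvable entire function $w$ that satisfies an equation \eqref{ade} with $n\le 3$, and for which $T(r,w)/r^\rho$ lies between two positive constants for all large $r$.
\end{theorem}

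The bound \eqref{conj} for $n=1$ is Gol'dberg's theorem \cite{goldberg}. For $n=2$, Bank \cite{bank} proved it under the assumption that it holds for the counting functions of two values, and Steinmetz \cite{steinmetz} proved it for homogeneous equations. Hayman \cite{hayman} gave a condition on the terms of highest degree under which entire solutions have finite order. He singled out an equation not covered by these results, which can be written as $ww''-w'^2=\alpha w+\beta w'+\gamma$. Its meromorphic solutions were found by Chiang and Halburd \cite{chiang} for constant coefficients and by Halburd and Wang \cite{halburd} in general. Zhang \cite{zhang} treated an extension of it. The solutions in these three papers, and those of Steinmetz's equations, are all solvable. Other special families, some of higher order, are treated in \cite{conte,ngwu,enz,marques}. On the real axis, bounds by iterated exponentials are known for non-oscillating solutions \cite{rosenlicht}.

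Theorem \ref{thm1} cannot be proved by estimating the characteristic one step at a time. The intermediate functions usually have no characteristic, and even when they do there is no such estimate (cf.~\cite{banklaine}). For example, let $\nu_k$ be any positive integers, let $\epsilon_k=2^{-k}/\nu_k$, and put
\begin{equation}
\label{cluster}
y=\prod_{k=1}^\infty\left(\frac{z-k}{z-k-\epsilon_k}\right)^{\nu_k}.
\end{equation}
Then $y'/y$ has order one, while $T(r,y)$ can grow as fast as we please. Nor can one work along paths fixed in advance. For suitable irrational $\alpha$, the elementary function $(2-\cos z-\cos\alpha z)^{-1}$ exceeds any prescribed rate of growth along a sequence on the real axis \cite{bbv}.

Instead we construct a path that encircles the disc $|z|\le r$ and along which the whole tower can be continued with explicit bounds. The path is modified at each step of the tower, at the cost of one exponential. Qualitative forms of such continuation are found in Painlev\'e's work on first-order equations and in Khovanskii's topological Galois theory \cite{khovanskii}. Known results from differential algebra then reduce the height of the tower to $n$. For Theorem \ref{thm2} we show that clusters of poles such as those in \eqref{cluster} impose analytic conditions on the initial data, so that an induction on dimension is possible.

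\section{Proof of Theorem \ref{thm1}}
\label{s1}
We first work in the variable $x=\log z$, regarding the fields of the tower as fields of functions on a disc $\Delta$ in the $x$-plane. Since $d/dx=z\,d/dz$, the four steps keep their form. Until the end of Case 4, primes denote derivatives with respect to $x$. We write $D(x,\delta)$ for the disc with centre $x$ and radius $\delta$.

For $x_0\in\Delta$ and large $r$, let $\Gamma(x_0,r)$ be the following path. It runs horizontally from $x_0$ to the line ${\rm Re}\,x=\log r+3$, returns horizontally to ${\rm Re}\,x=\log r+2$, and then rises vertically through a distance $2\pi+1$. Two paths are {\em $\varepsilon$-close} if they have parametrisations that differ by at most $\varepsilon$ everywhere.

A {\em chain} with step $\delta\le1$ is a polygonal path with vertices $x_0,\ldots,x_N$ such that $|x_{j+1}-x_j|\le\delta$. Its {\em discs} are the $D(x_j,10\delta)$. It {\em controls} a set $S$ of germs at $x_0$ {\em with size} $\Lambda$ if
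\begin{enumerate}
\item[(i)] $N\le\Lambda$ and $\delta\ge1/\Lambda$, and
\item[(ii)] every $g\in S$ can be continued along the chain, and the branch obtained at $x_j$ is holomorphic and satisfies $\bigl|\log|g|\bigr|\le\Lambda$ in $D(x_j,10\delta)$.
\end{enumerate}

We say that a field $L$ has {\em level} $m$ if, for every finite set $S\subset L\setminus\{0\}$, there is a disc $\Delta_S\subset\Delta$ with the following property. For almost every $x_0\in\Delta_S$ and every $\varepsilon\in(0,1)$ there is a constant $c$ such that, for all large $r$, some chain starting at $x_0$ has step $\delta\le\varepsilon$, is $\varepsilon$-close to $\Gamma(x_0,r)$, and controls $S$ with size
$$
\Lambda=\exp_m(c\log r).
$$
It is enough to check this for small $\varepsilon$, and with closeness equal to a fixed multiple of $\varepsilon$.

\begin{proposition}
\label{path}
The last field in a tower of height $m$ has level $m$.
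\end{proposition}

We prove this by induction along the tower. In Cases 2--4, $L$ is a field of level $m$ and $S$ is a finite set of non-zero elements of the next field. In each case we choose a finite set $S_0\subset L\setminus\{0\}$, independent of $x_0$ and $r$, and start from a chain that controls $S_0$ with size $\Lambda$. When we put elements in $S_0$, those that vanish identically are omitted. We choose $x_0$ so that the finitely many non-zero functions under discussion have neither a zero nor a pole there. The letter $C$ denotes constants independent of $r$. Note that $C\Lambda$ is an acceptable size for level $m$, and ${\rm e}^{C\Lambda}$ for level $m+1$.

\medskip
\noindent{\bf Case 1:} The field $\C(z)$ has level $0$.\\
The zeros and poles of the elements of $S$ form a finite set modulo $2\pi i$. Choose $x_0$ off the horizontal lines through them. For large $r$, the distance from $\Gamma(x_0,r)$ to these points is bounded below. We divide $\Gamma(x_0,r)$ into $O(\log r)$ pieces, using a small fixed step. On the discs of this chain $\log|g|=O(\log r)$ for each $g\in S$.

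\medskip
\noindent{\bf Case 2:} A step of type (A) preserves the level.\\
Put in $S_0$ the coefficients and the discriminant of the monic minimal polynomial of each $g\in S$. The roots of this polynomial are then holomorphic in each disc of the chain, and are bounded by ${\rm e}^{C\Lambda}$. So are their reciprocals, because the constant term belongs to $S_0$. Hence the same chain controls $S$ with size $C\Lambda$. This argument does not require $L$ to be closed under differentiation.

\medskip
\noindent{\bf Case 3:} A step of type (B) or (D) raises the level by at most one.\\
Write each element of $S$ as a quotient of two polynomials over $L$ in the components of $y$, or in the $\theta_i(u)$. Let $G_1,\ldots,G_l$ be all the numerators and denominators, none of which vanishes identically. Put in $S_0$ their coefficients, together with the entries of $\mathcal A$ or the functions $u_i'$.

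Every point of a disc of the chain is reached from $x_0$ by a path of length at most $(N+10)\delta\le11\Lambda$. For step (B), the vector $y$ is holomorphic in the discs, and Gronwall's inequality gives $\log\|y\|\le C\Lambda{\rm e}^\Lambda$. For step (D) we have $\|u\|\le C\Lambda {\rm e}^\Lambda$, and theta functions satisfy $\log|\theta_i(u)|\le C(1+\|u\|^2)$. In both cases each $G_i$, and also the product $G=G_1\cdots G_l$, is holomorphic in the discs and has modulus at most ${\rm e}^M$, where $M={\rm e}^{C\Lambda}$. It therefore suffices to find a new chain on whose discs $\log|G|\ge-{\rm e}^{C\Lambda}$. We take $\varepsilon$ so small that the germ $G$ has no zeros in $D(x_0,10\varepsilon)$.

Let
$$
U_j=M-\max_{|x-x_j|\le\delta}\log|G(x)|.
$$
Since $D(x_j,\delta)\subset D(x_{j+1},2\delta)$, the three circles theorem with centre $x_{j+1}$ and radii $\delta$, $2\delta$, $4\delta$ gives $U_{j+1}\le2U_j$. Hence
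$$
U_j\le U:=2^N(U_0+1)\le{\rm e}^{C\Lambda}.
$$
In $D(x_j,9\delta)$ write $G={\rm e}^MBH$, where $B$ is the Blaschke product for this disc formed with the zeros of $G$ in $D(x_j,8\delta)$. Then $|H|\le1$. At some point of $|x-x_j|\le\delta$ we have $|BH|\ge{\rm e}^{-U}$, and at this point each factor of $B$ has modulus at most $81/89$. So $B$ has at most $CU$ factors. Harnack's inequality in $D(x_j,8\delta)$ gives $\log|H|\ge-CU$ in $D(x_j,3\delta)$. It follows that, for $0<\eta<1$,
\begin{equation}
\label{minmod}
\log|G(x)|\ge-CU\log(18/\eta)
\end{equation}
at all points of $D(x_j,3\delta)$ whose distance from the zeros of $B$ is at least $\eta\delta$.

We now translate the whole chain by a complex number $b$. For each $j$ and each of the corresponding zeros, consider the set of $b$ for which the segment $[x_j+b,x_{j+1}+b]$ passes within $2\eta\delta$ of that zero. This set has area at most $20\eta\delta^2$, and there are at most $CNU$ such sets. So for a suitable $\eta\ge{\rm e}^{-C\Lambda}$ there is a point $b$ with $|b|<\delta$ that lies in none of them.

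Follow the segment $[x_0,x_0+b]$ and then the translated chain, and subdivide this path with step $\eta\delta/10$. The new chain has at most ${\rm e}^{C\Lambda}$ vertices and is $\varepsilon$-close to the old one. Each of its discs lies in the corresponding $D(x_j,3\delta)$, and \eqref{minmod} holds on it. Thus it controls $S$ with size ${\rm e}^{C\Lambda}$.

\medskip
\noindent{\bf Case 4:} A step of type (C) raises the level by at most one.\\
By Case 2 we may assume that $y$ is transcendental over $L$, and we may replace $L$ by a finite algebraic extension whenever necessary. The field $L(y,y')$ is algebraic over $L(y)$. By the argument of Case 2, and by factorising, it is enough to control finitely many elements of $L$ together with functions
$$
y-a_1,\ \ldots,\ y-a_l,
$$
where $l\ge1$ and the $a_i\in L$ are distinct. Let $P(y,y')=0$ be the monic minimal equation of $y'$ over $L(y)$. After enlarging the list of the $a_i$, we may assume that its discriminant and each of its non-zero coefficients is an element of $L$ times a product of integer powers of the $y-a_i$. Put all these elements of $L$ in $S_0$, together with the $a_i$, the $a_i'$ and the differences $a_i-a_j$.

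Let $t$ be one of the $l+1$ local variables $y-a_1,\ldots,y-a_l,1/y$. By Puiseux's theorem the roots of the equation, written in terms of $t$, have the form
\begin{equation}
\label{puiseux}
t'=b\,t^{1-\mu}\bigl(1+\psi(t^{1/e})\bigr).
\end{equation}
Here $e$ is a positive integer, $e\mu$ is an integer, $b\in L\setminus\{0\}$, and $\psi(s)$ is a power series over $L$ without constant term. (The root $t'=0$ does not occur, since it would give $y\in L$.)

We need a quantitative form of the convergence of $\psi$. It is a simple root of a polynomial over $L[s]$. For large $k$ we can therefore write $\psi=\psi_k+s^k\chi$, where $\psi_k$ is the truncation of $\psi$ in degree $k$, and $\chi$ satisfies $\chi=sQ(s,\chi)$ for a polynomial $Q$ over $L$. For each root, put $b$, $b'$ and the coefficients of $\psi_k$ and $Q$ in $S_0$. By the contraction principle, $\chi$ is holomorphic in $(x,s)$ and satisfies $|\chi|\le1$ when $x$ is in a disc of the chain and $|s|\le{\rm e}^{-C\Lambda}$.

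We can now choose $\eta={\rm e}^{-C\Lambda}$ so that the following hold over every disc of the chain. The $l+1$ regions $|t|\le\eta$ in the $y$-sphere are disjoint, $|a_i|\le1/(2\eta)$ for all $i$, and in each region the roots are given by \eqref{puiseux} with $|\psi|\le1/400$.

The movable singularities come from the roots with $\mu>0$. For such a root put $\xi=t^\mu/(\mu b)$, so that
\begin{equation}
\label{xi}
\xi'=1+\psi-\frac{b'}{b}\,\xi,\qquad \frac{t'}{t}=\frac{1+\psi}{\mu\xi}.
\end{equation}
Choose $h={\rm e}^{-C\Lambda}\le\delta/100$ so small that $|\xi|\le20h$ implies
\begin{equation}
\label{near1}
|t|<\eta\quad\mbox{and}\quad|\xi'-1|\le1/200.
\end{equation}
Consider a holomorphic germ of a solution, at a point where $y\ne a_i$ for all $i$. If it lies in one of the regions $|t|\le\eta$ and belongs to a root with $\mu>0$, put $\sigma=\min(|\xi|,20h)$. Otherwise put $\sigma=20h$. This does not depend on the branch of $t^{1/e}$, because a change of branch preserves $\mu$ and $|b|$. By \eqref{near1}, $\sigma$ changes by at most $2\ell$ along a path of length $\ell$.

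We claim that
\begin{equation}
\label{logder}
\left|\frac{(y-a_i)'}{y-a_i}\right|\le\frac{{\rm e}^{C\Lambda}}{\sigma},\qquad i=1,\ldots,l.
\end{equation}
Outside the regions $|t|\le\eta$, the coefficients of $P$, and hence its roots, are bounded by ${\rm e}^{C\Lambda}$, while $|y-a_i|\ge\eta$. Inside one of the regions we have $|t'/t|\le2|b|$ if $\mu\le0$, and $|t'/t|\le C/\sigma$ by \eqref{xi} if $\mu>0$. In a finite region this bounds the quotient in \eqref{logder} for the corresponding $a_i$, and it bounds the others because their denominators are at least $\eta$ in modulus. In the region at infinity we use $y'/y=-t'/t$ and $|y-a_i|\ge|y|/2$. This proves the claim.

As long as $\sigma$ is bounded below along a path of finite length, \eqref{logder} keeps $y$ away from the $a_i$ and from $\infty$. The roots of $P$ then remain finite and simple, so the solution continues holomorphically. In particular, a germ with $\sigma\ge h$ at a point $x\in D(x_j,9\delta)$ is holomorphic in $D(x,h/4)$, and $\sigma\ge h/2$ there.

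Mark points $\omega_0=x_0,\omega_1,\ldots,\omega_K$ in order along the chain, including its vertices, with $|\omega_{k+1}-\omega_k|\le h$ and $K\le2N\delta/h$. We will continue $y$ successively to points $p_k$ with $|p_k-\omega_k|\le2h$, along arcs of length at most $54h$ on which $\sigma\ge h$. We start from $p_0=x_0$, where $\sigma=20h$ for large $r$ because $\eta\to0$. Suppose that $p_k$ has been reached.

\medskip
\noindent{\bf Case 4a:} $\sigma(p_k)\ge10h$.\\
We go along a straight line to $p_{k+1}=\omega_{k+1}$. This segment has length at most $3h$, so $\sigma\ge4h$ on it.

\medskip
\noindent{\bf Case 4b:} $h\le\sigma(p_k)<10h$.\\
Here $\sigma(p_k)=|\xi_0|$, where $\xi_0=\xi(p_k)$. Choose $\xi_1$ within distance $h$ of $\xi_0+\omega_{k+1}-p_k$ and with $h\le|\xi_1|\le13h$. Join $\xi_0$ to $\xi_1$ in the annulus $h\le|\xi|\le13h$ by a radial segment and a circular arc, of total length at most $53h$. By \eqref{near1}, $\xi$ is a local coordinate and $|dx/d\xi-1|\le1/100$. Since $\sigma=|\xi|\ge h$ throughout, the whole of this path lifts to an arc in the $x$-plane along which $y$ continues. The lifted arc has length at most $54h$. Its end point $p_{k+1}$ is within $0.53h$ of $p_k+\xi_1-\xi_0$, so $|p_{k+1}-\omega_{k+1}|\le2h$.

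\medskip

The path built from these arcs is $\delta$-close to the original chain and has length at most $108\Lambda$. Take points along it at intervals of arc length at most $h/40$. They form a chain with step $h/40$ and at most ${\rm e}^{C\Lambda}$ vertices. Its discs lie in the corresponding discs of the original chain, and $y$ is holomorphic with $\sigma\ge h/2$ on them. Integrating \eqref{logder} from $x_0$ gives $\bigl|\log|y-a_i|\bigr|\le{\rm e}^{C\Lambda}$ on these discs. This completes Case 4 and the proof of Proposition \ref{path}.

\medskip

Next we relate the height of a tower to the order of the equation.

\begin{proposition}
\label{height}
A solvable solution of Eq.~\eqref{ade} belongs to a tower of height at most $n$.
\end{proposition}

We use the following standard terms, working in a large differentially closed field. Let $k$ be an algebraically closed differential field, and let $b$ be a tuple such that the differential field $k\langle b\rangle$ has finite transcendence degree $d>0$ over $k$.
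\begin{itemize}
\item The tuple $b$ is {\em internal to the constants} if, for some differential field $F\supset k$ independent of $b$ over $k$, it is rational over $F$ and the constants. Classically, one says that it depends rationally on arbitrary constants. The elements adjoined in steps (B) and (D) have this property.
\item It is {\em minimal} if, for every differential field $F\supset k$, the transcendence degree of $F\langle b\rangle$ over $F$ is $d$ or $0$.
\item A minimal $b$ is {\em orthogonal to the constants} if this degree never drops from $d$ to $0$ when elements internal to the constants are adjoined to $F$.
\end{itemize}
We need two known results.
\begin{enumerate}
\item[(I)] Let $k\subset k^*$ be algebraically closed differential fields such that the extension has finite positive transcendence degree, and no algebraically closed differential field lies strictly between them. Then $k^*$ is the algebraic closure of $k\langle b\rangle$, where $b$ is either internal to the constants, or minimal and orthogonal to the constants. This follows from \cite[Proposition 2.3]{moosa} and the dichotomy theorem for differentially closed fields \cite{pz}; for the terminology see \cite{pillay}.
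\item[(II)] Suppose that $k$ is algebraically closed, that $k$ and $k\langle b\rangle$ both have field of constants $\C$, and that $b$ is internal to the constants. Then $k\langle b\rangle$ is contained in a strongly normal extension of $k$ \cite{nishioka}. Such an extension is obtained by a step of type (D) followed by a step of type (B) \cite[Chapter VI]{kolchin}, \cite{umemura}.
\end{enumerate}

Let $w$ belong to the tower $L_0\subset\cdots\subset L_s$. The algebraic closure of $\C(z)\langle w\rangle$ has transcendence degree at most $n$ over $\C(z)$, and its field of constants is $\C$. Join it to the algebraic closure of $\C(z)$ by a maximal sequence of algebraically closed differential fields. Let $k\subset k^*$ be consecutive terms, with transcendence degree $d$. It suffices to show that $k^*$ is contained in the algebraic closure of a field obtained from $k$ in at most $d$ steps.

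If $d=1$, a step of type (C) is enough. Let $d\ge2$, and take $b$ as in (I). Suppose that $b$ is minimal and orthogonal to the constants. There is an index $j$ such that $b$ is algebraic over $kL_{j+1}$ but not over $kL_j$. By minimality, $b$ generates a differential field of transcendence degree $d\ge2$ over $kL_j$, so the step from $L_j$ to $L_{j+1}$ is not of type (A) or (C). By orthogonality it is not of type (B) or (D), which is a contradiction. Hence $b$ is internal to the constants, and by (II) two steps are enough.

Only finitely many algebraic elements occur in this construction, and they can be realised as functions on a smaller disc. The equations in steps (B) and (D) have local holomorphic solutions. Because the field of constants is $\C$, the strongly normal extension defined by such an equation over a given field of germs is unique up to isomorphism. The whole construction can therefore be realised by functions on a disc, compatibly with the given function $w$. This proves Proposition \ref{height}.

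\medskip

We now return to the $z$-plane. Apply Proposition \ref{path} with $\varepsilon=1/4$ to any finite set $S$ of non-zero elements of a tower. One part of the chain follows the horizontal segment from ${\rm Re}\,x=\log r+1$ to ${\rm Re}\,x=\log r+3$. The translate of this part by $2\pi i$ must cross the part that follows the vertical segment. So the chain passes through a point $x$ and later through $x+2\pi i$, and in between it stays in the strip $\log r<{\rm Re}\,x\le\log r+13/4$. Taking exponentials, we obtain the following statement.
\begin{quote}
$(*)$ For all large $r$, the elements of $S$ continue holomorphically and without zeros along a path that ends with a closed curve $\gamma$. The curve $\gamma$ lies in $r<|z|<30r$ and winds once about the origin. On it $\log|g|\le\exp_m(c\log r)$ for all $g\in S$, where $m$ is the height of the tower.
\end{quote}

To prove Theorem \ref{thm1} we may assume that $a=\infty$, since otherwise we can replace $w$ by $1/(w-a)$ and use the First Fundamental Theorem. By Proposition \ref{height} and $(*)$, we have $\log|w|\le\Lambda=\exp_{n-1}(r^c)$ on $\gamma$. Let $b_1,\ldots,b_\nu$ be the poles of $w$ in $|z|\le30r$, repeated according to multiplicity, and let
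$$
Q(z)=\prod_{j=1}^\nu\frac{z-b_j}{60r}.
$$
Then $Qw$ is holomorphic and $|Q|\le1$ in $|z|\le30r$. The disc $|z|\le r$ lies in a bounded component of the complement of $\gamma$, so $|Qw|\le{\rm e}^\Lambda$ on this disc. Hence
$$
m(r,w)\le\Lambda+m(r,1/Q)\le\Lambda+\nu\log60\le\Lambda+\frac{\log60}{\log2}\,N(60r,\infty).
$$
Adding $N(r,\infty)$ gives the theorem.

\section{Proof of Theorem \ref{thm2}}
\label{s2}
A countable union of families of limited growth has limited growth: if $\varphi_1,\varphi_2,\ldots$ are bounds for the families, then $\max_{k\le r}\varphi_k(r)$ is a bound for their union.

Let $O\subset\C\times\C^N$ be open, and let $F:O\to\C^N$ and $W:O\to\C$ be holomorphic. For $p\in O$, let $y_p$ be the solution of $dy/dz=F(z,y)$ with initial condition $p$, and put $w_p(z)=W(z,y_p(z))$. We call $p$ {\em free} if, for every $r$, the solution $y_p$ can be continued with its graph in $O$ along a path that ends with a closed curve in $|z|>r$ winding once about the origin. The solution need not be single-valued on this curve.

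\begin{proposition}
\label{count}
Let $\mathcal M\subset O$ be a set of points $p$ for which $w_p$ extends to a meromorphic function in the plane. If every point of the closure $\overline{\mathcal M}$ of $\mathcal M$ in $O$ is free, then $\{w_p:p\in\mathcal M\}$ has limited growth.
\end{proposition}

The proof uses Hankel determinants, as in the classical proof of Levi's extension theorem. We show by induction on $d$ that $\{w_p:p\in\mathcal M\cap Z\}$ has limited growth for every locally closed complex submanifold $Z\subset O$ of dimension $d$. The case $Z=O$ is the proposition. If $d=0$ then $Z$ is countable and the assertion is clear.

Let $d>0$ and put $X=\overline{\mathcal M}\cap Z$. Fix a positive integer $r$ and a point $p\in X$. Take a piecewise smooth path, ending with a closed curve $\gamma$, as in the definition of a free point. There is a connected neighbourhood $B$ of $p$ in $Z$ such that $y_q$ continues along this path for every $q\in B$. We choose $B$ so that, on $\gamma$, the functions $w_q$ are uniformly bounded and depend holomorphically on $q$. Then
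$$
c_k(q)=\frac1{2\pi i}\int_\gamma z^kw_q(z)\,{\rm d}z,\qquad k=0,1,\ldots,
$$
are holomorphic functions on $B$. Let $\nu(q)$ be the rank of the infinite matrix $(c_{i+j}(q))_{i,j\ge0}$.

Let $G$ be the set of points about which $\gamma$ has non-zero winding number. It is a bounded open set that contains $|z|\le r$, and its boundary lies on $\gamma$. Suppose that $q\in\mathcal M\cap B$. By the residue theorem, $\sum_k c_k(q)z^{-k-1}$ is the expansion at infinity of a rational function, namely the sum of the principal parts of $w_q$ in $G$, each multiplied by the corresponding winding number. By Kronecker's theorem, the rank $\nu(q)$ is the degree of this rational function. Thus $\nu(q)$ is finite and equals the number of poles of $w_q$ in $G$, counted with multiplicity.

\medskip
\noindent{\bf Case 1:} $\nu$ is unbounded on $B$.\\
For each $k$, some minor of size $k$ does not vanish identically on $B$. Every point of $\mathcal M\cap B$ is a zero of one of these minors. So $\mathcal M\cap B$ is contained in a countable union of submanifolds of dimension less than $d$. By the induction hypothesis, the corresponding functions have limited growth.

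\medskip
\noindent{\bf Case 2:} $\nu$ is bounded on $B$.\\
For $q\in\mathcal M\cap B$, let $Q_q$ be the monic polynomial whose zeros are the poles of $w_q$ in $G$. These polynomials have bounded degree and bounded zeros. Hence the functions $Q_qw_q$ are uniformly bounded on $\gamma$, and therefore in $G$. The quantities $m(r,1/Q_q)$ are also bounded. It follows that
$$
T^*(r,w_q):=m(r,w_q)+n(r,w_q)\log r
$$
is bounded for $q\in\mathcal M\cap B$.

\medskip

For each positive integer $r$, cover $X$ by countably many such sets $B$. Let $V$ be the union, over all $r$, of those that fall under Case 1. The functions $w_p$ with $p\in\mathcal M\cap V$ have limited growth.

The set $X\setminus V$ is closed in $Z$, so it is a countable union of compact sets $K$. For each $r$, such a set $K$ is covered by finitely many of the sets $B$ belonging to $r$, and all those that meet $K$ fall under Case 2. Hence $T^*(r,w_p)\le\varphi_K(r)$ for all $p\in\mathcal M\cap K$, with some finite $\varphi_K(r)\ge1$. Now $T(r,w)\le T^*(r,w)+O(1)$ as $r\to\infty$, and $T(r,w)$ is increasing in $r$. So these functions also have limited growth, which proves Proposition \ref{count}.

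\medskip

We now prove part 1 of the theorem. A tower can be written as a first-order system in the following way. Express the coefficients in each step as rational functions of $z$ and the earlier generators.
\begin{itemize}
\item In step (A), differentiate the minimal equation $P(y)=0$ and solve for $y'$.
\item In step (B), keep the linear system.
\item In step (C), where we may assume that $y$ is transcendental, differentiate the minimal equation $P(y,y')=0$ and solve for $y''$.
\item In step (D), take $u$ as the unknown. The field generated does not depend on the projective embedding. So we may use the standard theta functions $\theta_i(u,\tau)$ belonging to three times a polarisation, where $\tau$ is in the Siegel upper half-space.
\end{itemize}
Write the given element $w$ of the tower as a rational function $W$ of $z$ and the generators. Finally, regard the matrices $\tau$ and all the numerical coefficients as further unknowns with derivative zero. Let $O$ be the open set on which no denominator vanishes. The denominators include $\partial P/\partial y$ in step (A), $\partial P/\partial y'$ in step (C), and $\theta_0$ in step (D).

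The resulting system and the function $W$ depend only on discrete data: the types and sizes of the steps, the degrees of the rational functions, the types of the polarisations and the choices of $\theta_0$. Thus countably many systems account for all solvable functions.

For any $p\in O$, the solution $y_p$ again generates a tower, since the differentiated equations integrate to $P={\rm const}$. Apply $(*)$ to the set consisting of the non-zero generators of this tower and the denominators that belong to it. Along the resulting path the $u_i$ continue holomorphically, because their derivatives do. Also $\theta_0(u,\tau)\ne0$, because the quotients $\theta_i/\theta_0$ remain finite and the $\theta_i$ have no common zero. So every $p\in O$ is free, and part 1 follows from Proposition \ref{count}.

For part 2, let $\Omega_0=\Omega$, and let $\Omega_{j+1}$ be the partial derivative of $\Omega_j$ with respect to the highest derivative of $w$ that it contains. This sequence ends with a non-zero polynomial in $z$. So every meromorphic solution of Eq.~\eqref{ade} satisfies $\Omega_j\equiv0$ and $\Omega_{j+1}\not\equiv0$ for some $j$. Differentiating $\Omega_j=0$ gives a first-order system for $y=(w,\ldots,w^{(k)})$, where $k$ is the order of $\Omega_j$. This system is holomorphic on $O=\{\Omega_{j+1}\ne0\}$. Let $\mathcal M\subset O$ be the set of initial data of the meromorphic solutions of Eq.~\eqref{ade} that belong to this value of $j$.

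Suppose that alternative (a) fails. By Proposition \ref{count} there is, for some $j$, a sequence $p_i\in\mathcal M$ that converges to a point $p\in O$ which is not free. Then $w_{p_i}\to w_p$ uniformly on a disc, so $w_p$ solves Eq.~\eqref{ade}.

Any path along which $w_p$ continues meromorphically can be moved slightly so as to avoid the poles of $w_p$ and the zeros of $\Omega_{j+1}(z,y_p(z))$. Along the new path the graph of $y_p$ stays in $O$, so $w_{p_i}\to w_p$ along it. Since the $w_{p_i}$ are single-valued, the complete meromorphic continuation of $w_p$ is a single-valued function on some domain $D$.

If the complement of $D$ in the Riemann sphere were totally disconnected, then for every $r$ the domain $D$ would contain a Jordan curve separating the disc $|z|\le r$ from $\infty$. After moving this curve slightly, as above, we would conclude that $p$ is free. So the complement of $D$ contains a non-degenerate continuum, and alternative (b) holds.

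\section{Proof of Theorem \ref{thm3}}
\label{s3}
If $\rho$ is an integer we take $w=\exp(z^\rho)$. Otherwise let $\lambda=2+\sqrt3$ and $q=\lambda^{1/\rho}$. Note that $\lambda^k+\lambda^{-k}$ is a positive integer for every integer $k$. We use the substitution $z=t+1/t$, which appears in the slowly growing examples of Valiron \cite{valiron} and of Bank and Kaufman \cite{bankkaufman}.

The function
$$
\Theta(t)=\prod_{k=1,3,5,\ldots}(1-q^{-k}t)(1-q^{-k}t^{-1})
$$
is holomorphic for $t\ne0$ and satisfies $\Theta(q^2t)=-qt\,\Theta(t)$. Its zeros are simple and lie at the points $q^k$, where $k$ is any odd integer. For a constant $c_0\ne0$, the function $E(t)=c_0\Theta(\lambda^2t)/\Theta(t)$ therefore satisfies
\begin{equation}
\label{mult}
E(q^2t)=\lambda^2E(t).
\end{equation}
Since $\rho$ is not an integer, $E$ has a simple pole at each zero of $\Theta$. Choose $c_0$ so that $E(t)\,{\rm d}t/t$ has residue $\lambda$ at $t=q$. By \eqref{mult} its residue at $q^k$ is then $\lambda^k$ for every odd $k$.

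The differential
$$
\omega=\bigl(E(t)-E(1/t)\bigr)\frac{{\rm d}t}{t}=\frac{E(t)-E(1/t)}{t-1/t}\,{\rm d}z
$$
is invariant under $t\mapsto1/t$. It therefore defines a meromorphic differential in the $z$-plane, which is holomorphic at $z=\pm2$. Its poles are simple and lie at $z=q^k+q^{-k}$ for $k=1,3,5,\ldots$, with residues $\lambda^k+\lambda^{-k}$. Hence $w=\exp\int\omega$ is an entire function with a zero of multiplicity $\lambda^k+\lambda^{-k}$ at $q^k+q^{-k}$. Since $\lambda^k=(q^k)^\rho$, counting these zeros gives $T(r,w)\ge cr^\rho$ for some $c>0$ and all large $r$.

By \eqref{mult} we have $|E(t)-E(1/t)|\le C|t|^\rho$ on the ray $t\le-1$ and on the circles $|t|=q^{2j}$, $j=0,1,\ldots$. Integrating along the ray and then around a circle gives $\log|w|\le Cq^{2j\rho}$ on the image of that circle, which is an ellipse in the $z$-plane. The maximum principle now gives $\log M(r,w)\le Cr^\rho$.

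Let $\mathcal E$ be the field of meromorphic functions on $t\ne0$ that are invariant under $t\mapsto q^2t$. This is a field of elliptic functions of $\log t$. By \eqref{mult} it contains $tE'(t)/E(t)$ and $E(t)E(1/t)$. Consequently $\mathcal E(t,E,w)$ is closed under $d/dz$. It is obtained from $\C(z)$ by an algebraic step, a step of type (C) and two scalar steps of type (B). So $w$ is solvable, and the field has transcendence degree at most three over $\C(z)$. Thus $w$, $w'$, $w''$ and $w'''$ are algebraically dependent over $\C(z)$, as required.

\section{Discussion}
We have not proved the conjecture \eqref{conj} in full, and two separate questions remain.

The first is whether the term $N(60r,a)$ can be removed from Theorem \ref{thm1}. Theorem \ref{thm2} shows that solvable functions cannot imitate the product \eqref{cluster} for arbitrary multiplicities $\nu_k$. However, the function $\varphi$ that it provides comes from a countability argument and is not explicit. The example in Section \ref{s3} shows that unbounded multiplicities do occur, and for arithmetic reasons.

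The second question concerns solutions that are not solvable. The only property of theta functions needed in Case 3 of Section \ref{s1} is that they have finite order. The same is true of the solutions of the first, second and fourth Painlev\'e equations \cite{gls}, which are therefore quotients of entire functions of finite order. So Proposition \ref{path} remains valid if substitution into a Painlev\'e transcendent of these types is allowed as a further step, and Theorem \ref{thm1} then holds with $n$ replaced by the height of the tower.

For a general equation, Theorem \ref{thm2} leaves only one possible source of unlimited growth. Natural boundaries do occur, as Chazy's third-order equation shows. We do not know whether a solution with a natural boundary can ever be a limit of solutions that are meromorphic in the plane. If it cannot, then Hayman's question has a positive answer for every algebraic differential equation.

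\end{document}
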